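\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ml}[1]{\mathsf{#1}}
\newcommand{\D}{\Diamond}
\newcommand{\St}{\mathsf{S}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\drop}{\mathord{\downarrow}}
\newcommand{\dia}[1]{\langle #1\rangle}

\title{Undecidability of the unification and admissibility problems\\
for fusions of modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that two independent modal operators almost always make unification
undecidable. Leave aside three degenerate logics and finitely many pairs of
logics whose rooted frames have at most two points. Then every fusion of two or
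more consistent Kripke complete modal logics has undecidable unification and
admissibility problems with parameters, even if all its components are tabular.
For components with the finite model property, and with the same exceptions,
unification without parameters is decidable if and only if every component is
serial. Both results rest on a theorem of Trakhtenbrot's type: the formulas
unifiable in bimodal $\ml{K}$ are recursively inseparable from those that have no
solution in some finite frame with two injective partial functions. We also
determine which logics of the modal cube have decidable unification with
parameters, and obtain undecidability results for Boolean rings with two
homomorphisms, bi-intuitionistic logic, and description logics with transitive
or functional roles.
\end{abstract}

\section{Introduction}

A formula $\varphi$ is \emph{unifiable} in a logic $L$ if some substitution turns
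it into a theorem of $L$, and the \emph{unification problem} for $L$ is to
recognise the unifiable formulas. There are two versions. In unification
\emph{with parameters}, $\varphi$ may contain designated atoms that
substitutions must leave alone. In \emph{elementary} unification it may not.
The first version is the one usually needed in description logic
\cite{BN,BG}.

A rule is \emph{admissible} in $L$ if every substitution that turns its premises
into theorems does the same to its conclusion. For consistent $L$, a formula
$\varphi$ is unifiable exactly when $\varphi/\bot$ is not admissible. So each
undecidability result for unification, with or without parameters, gives one for
the corresponding \emph{admissibility problem}.

All these problems are decidable for $\ml{K4}$, $\ml{S4}$, $\ml{GL}$, $\ml{S5}$
and many other transitive logics \cite{Rybakov,Ghilardi,Jerabek}. Wolter and
Zakharyaschev \cite{WZ} proved them undecidable for $\ml{K}$ and $\ml{K4}$ with
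the universal modality and for basic hybrid logics. They left open the case of
$\ml{K}$, which Pawlowski \cite{Paw} has recently shown to be undecidable too.
On the other hand, unification with parameters has been announced to be decidable
for the logic of one total function \cite{vG}.

Most modal logics used in applications have several operators, one for each
agent, action or role. The basic way of obtaining them is the \emph{fusion}
$L_1\otimes\dots\otimes L_n$, the least normal $n$-modal logic whose $i$th box
obeys $L_i$. It imposes no interaction between the operators, and it preserves
Kripke completeness, the finite model property and decidability
\cite{KW,FS,Wolter}. We show that it almost never preserves decidability of
unification. Call a Kripke complete logic \emph{degenerate} if it contains
$p\to\Box p$. Three consistent logics are degenerate, and in each of them
$\Box p$ is equivalent to $p\vee\Box\bot$.

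\emph{Our first main result is that unification and admissibility with parameters
are undecidable in every fusion of two or more non-degenerate Kripke complete
logics, with finitely many possible exceptions. These are the fusions of exactly
two logics whose rooted frames all have at most two points.}

This covers the epistemic logics $\ml{S5}_n$, $\ml{KD45}_n$ and $\ml{S4}_n$ for
$n\ge 2$, with or without common knowledge. It also covers the fusion of the
logic of a two-point cycle with that of a three-point cycle.

\emph{Our second main result is that, for non-degenerate logics with the finite
model property and with the same possible exceptions, elementary unification in
the fusion is decidable if and only if every component contains $\D\top$.}

Thus elementary unification is undecidable in $\ml{K4}\otimes\ml{K4}$,
$\ml{GL}\otimes\ml{GL}$, $\ml{K45}\otimes\ml{K45}$ and $\ml{K4}\otimes\ml{S5}$,
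although it is decidable in each component.

The earlier reductions need a way of surveying a whole frame at once. In
\cite{WZ} it is provided by the universal modality or by a nominal. In
\cite{Paw} it is provided by a point that sees, and is seen by, every element of
a possibly infinite monoid. Such points are not available in a fusion of tabular
logics. Our reduction needs only finite frames with two injective partial
functions, and these can be simulated in all the fusions above.

The closest earlier work is \cite{Paw}. As there, we start from a word problem,
compress finitely many instances of a schema into a fixed number of instances,
and refute unifiability by a frame that defeats every valuation. Some of our
corollaries, such as those for $\ml{KTB}$ and $\ml{S5}_n$, concern logics with
frames of unbounded degree and could also be obtained by interpreting the frames
of \cite{Paw}. What lets us dispense with the surveying point is the use of
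cancellation semigroups \cite{GL}. They allow equations between paths to be
replaced by closed walks, and the survey by a well-founded induction.

Section~\ref{sec:finite} proves the inseparability theorem, and
Section~\ref{sec:one} applies it to unimodal logics. The two main results are
proved in Sections~\ref{sec:fusion} and~\ref{sec:elem}. We end with consequences
for equational theories and description logics.

\section{Unification and finite frames}\label{sec:finite}

Formulas are built from \emph{variables} and \emph{parameters} by the Boolean
connectives and finitely many boxes, with their dual diamonds. Logics are normal,
and $\ml{K}$ is the least logic in the language at hand. Parameters behave as
variables do in proofs, but are fixed by substitutions. A \emph{variable-free}
formula may contain parameters. Frames are Kripke frames; see \cite{CZ} for the
standard notions. By a \emph{model} we mean a frame with a valuation of the
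parameters only.

A model \emph{blocks} $\varphi$ if no valuation of the variables makes $\varphi$
true at all its points. If $\varphi$ has no parameters, we also say that the
frame blocks it. A formula blocked by a model based on a frame for $L$ is not
unifiable in $L$. Indeed, given a unifier $\sigma$, we could assign to each $p$
the truth set of $\sigma(p)$ under any valuation.

\begin{definition}
A class $\mathcal C$ of frames is \emph{hard} if no decidable set contains all
formulas unifiable in $\ml{K}$ and no formula blocked by a model based on a frame
in $\mathcal C$. It is \emph{hard without parameters} if the same holds when only
formulas without parameters are considered.
\end{definition}

\begin{remark}\label{rem:hard}
If $\mathcal C$ is hard, then unification with parameters is undecidable in every
logic valid in $\mathcal C$. If $\mathcal C$ is hard without parameters, so is
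elementary unification. This remains true when the language is enriched, for
instance by converse, the universal modality, nominals, counting or fixed points.
All we use is that the logic contains $\ml{K}$, and that each model based on a
frame in $\mathcal C$ can be expanded so that every formula has a truth set and
the theorems hold everywhere.
\end{remark}

A \emph{test frame} is a finite frame $(W,R_a,R_b)$ in which both relations are
injective partial functions.

\begin{theorem}\label{thm:core}
The class of test frames is hard without parameters.
\end{theorem}

The proof is a reduction from a word problem. A \emph{quasi-identity} over a
finite alphabet $\Sigma$ is an expression
\begin{equation}\label{eq:qi}
u_1=v_1\wedge\dots\wedge u_n=v_n\ \to\ w=w'
\end{equation}
with all words in $\Sigma^+$. Call a semigroup with zero \emph{strictly
cancellative} if it satisfies
\begin{itemize}
\item[(C1)] if $xy=x'y\ne0$ or $yx=yx'\ne0$, then $x=x'$;
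\item[(C2)] if $xy=x$ or $yx=x$, then $x=0$.
\end{itemize}
These are the conditions by which Gurevich and Lewis define cancellation for
semigroups with zero and without identity. We use their main theorem in the
following form.

\begin{fact}[\cite{GL}]\label{fact:GL}
The quasi-identities that hold in all semigroups are recursively inseparable from
those that fail in some finite strictly cancellative semigroup.
\end{fact}

We need two lemmas. A \emph{derived diamond} is an operator obtained by
composition and finite disjunction from the diamonds of the language and the
\emph{tests} $\chi\mapsto\gamma\wedge\chi$, with $\gamma$ variable-free. In every
model it is the diamond of a binary relation, obtained by the corresponding
compositions and unions. So a family of derived diamonds turns each model into a
\emph{derived frame} on the same set of points.

\begin{lemma}\label{lem:translate}
Let $\varphi$ have no parameters, and let $\varphi'$ result from replacing its
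diamonds by derived diamonds and its boxes by their duals.
\begin{itemize}
\item[\rm(i)] If $\varphi$ is unifiable in $\ml{K}$, then so is $\varphi'$.
\item[\rm(ii)] If a generated subframe of the frame derived from $\mathfrak M$
blocks $\varphi$, then $\mathfrak M$ blocks $\varphi'$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\sigma(\varphi)$ is valid in all frames, then it is valid in all derived
frames. Hence $p\mapsto\sigma(p)'$ unifies $\varphi'$. (ii) A valuation making
$\varphi'$ true throughout $\mathfrak M$ makes $\varphi$ true throughout the
derived frame, and so throughout each of its generated subframes.
\end{proof}

The second lemma says that four instances of $p\to\Box p$ can do the work of any
finite number. Its proof is the colour reduction technique of distributed
computing \cite{CV}, in its version for weak colourings \cite{NS}. Lemma~3.7 of
\cite{Paw} is a related statement, proved by means of quasi-kernels.

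\begin{lemma}\label{lem:four}
Let $\blacklozenge$ be a derived diamond with dual $\blacksquare$, and let
$\Gamma$ be a finite set of variable-free formulas. There are variable-free
$\eta_1,\dots,\eta_4$ such that, for all $\gamma\in\Gamma$,
\[
\bigwedge_{k=1}^4(\eta_k\to\blacksquare\eta_k)\ \to\
(\gamma\to\blacksquare\gamma)\quad\in\ \ml{K}.
\]
\end{lemma}

\begin{proof}
An \emph{$n$-colouring} is a list of $n$ variable-free formulas exactly one of
which holds at each point of each model. Call a point \emph{mixed} if it has a
$\blacklozenge$-successor of a different colour. Start by colouring each point
with the set of members of $\Gamma$ true at it, adding unused colours if there
are fewer than four. A point refuting some $\gamma\to\blacksquare\gamma$ is
then mixed.

We show that, for $n\ge5$, an $n$-colouring can be replaced by an
$(n-1)$-colouring under which all mixed points stay mixed. Since
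$\binom{n-1}{2}\ge n$, there are distinct two-element subsets $X_1,\dots,X_n$ of
$\{1,\dots,n-1\}$. Let $x$ have colour $k$. If $x$ is not mixed, its new colour
is $\min X_k$. Otherwise let $l$ be the least colour other than $k$ among its
successors, and give $x$ the new colour $\min(X_k\setminus X_l)$. The new colour
depends only on the old colour and the set of old colours of the successors, so
it is given by variable-free formulas. In the second case, a successor of old
colour $l$ receives a new colour in $X_l$, while $x$ does not. So $x$ stays
mixed.

By repeating this we arrive at a $4$-colouring $\eta_1,\dots,\eta_4$. A mixed
point of colour $k$ refutes $\eta_k\to\blacksquare\eta_k$.
\end{proof}

Now fix a quasi-identity \eqref{eq:qi}. Its \emph{rules} are the pairs
$(u_k,v_k)$ and $(v_k,u_k)$. Take a modal operator for each letter of $\Sigma$,
for a new letter $z_r$ for each rule $r$, and for one more letter $e$. For a word
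$t$ over these letters, write $\D_t$, $\Box_t$ and $R_t$ for the corresponding
compositions. Put
\begin{align*}
\varepsilon&=\D_e\top,\\
\blacksquare\chi&=\bigwedge_{r=(u,v)}
   \bigl(\Box_{vz_r}\chi\wedge\Box_{z_ru}\chi\bigr),\\
\ok&=\bigwedge_{r=(u,v)}\bigl(\D_u\top\to\D_{vz_r}\top\bigr)\ \wedge\
   \bigwedge_{k=1}^4(p_k\to\blacksquare p_k),\\
\psi&=\Bigl(\ok\wedge\bigwedge_{s\in\Sigma}\Box_sq\ \to\ q\Bigr)\ \wedge\
   \bigl(q\to(\D_w\varepsilon\leftrightarrow\D_{w'}\varepsilon)\bigr).
\end{align*}
The letter $z_r$ is meant to undo both $u$ and $v$, so that the walks $vz_r$ and
$z_ru$ return to their starting points.

\begin{lemma}\label{lem:reduction}
{\rm(i)} If \eqref{eq:qi} holds in all semigroups, then $\psi$ is unifiable in
$\ml{K}$. {\rm(ii)} If \eqref{eq:qi} fails in a finite strictly cancellative
semigroup, then $\psi$ is blocked by a finite frame all of whose relations are
injective partial functions.
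\end{lemma}

\begin{proof}
(i) There is a sequence of words leading from $w$ to $w'$ in which each step
replaces some $\alpha u\beta$ by $\alpha v\beta$, where $(u,v)$ is a rule. Let
$N$ bound the lengths of these words, and apply Lemma~\ref{lem:four} to
\[
\Gamma=\{\D_\beta\varepsilon,\ \neg\D_\beta\varepsilon\mid
\beta\in\Sigma^*,\ |\beta|\le N\}.
\]
Put $\sigma(p_k)=\eta_k$. As $q$ does not occur in $\ok$, we can then put
\[
\sigma(q)=\bigwedge_{\alpha\in\Sigma^*,\ |\alpha|\le N}\Box_\alpha\,\sigma(\ok).
\]
This makes the first conjunct of $\sigma(\psi)$ valid. For the second, let
$x\models\sigma(q)$ in any frame. Since the rules are symmetric, it suffices to
show that $x\models\D_{\alpha u\beta}\varepsilon$ implies
$x\models\D_{\alpha v\beta}\varepsilon$ whenever $r=(u,v)$ is a rule and both
words have length at most $N$.

Let $xR_\alpha y$ and $y\models\D_{u\beta}\varepsilon$. As
$y\models\sigma(\ok)$, there are $y'$ and $y''$ with $yR_vy'R_{z_r}y''$.
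Moreover $y\models\gamma\to\blacksquare\gamma$ for all $\gamma\in\Gamma$, and so
$y''\models\D_{u\beta}\varepsilon$. It follows that
$y'\models\D_{z_ru}\D_\beta\varepsilon$. Since $xR_{\alpha v}y'$, we also have
$y'\models\sigma(\ok)$, and hence
$y'\models\neg\D_\beta\varepsilon\to\Box_{z_ru}\neg\D_\beta\varepsilon$.
Therefore $y'\models\D_\beta\varepsilon$, and
$x\models\D_{\alpha v\beta}\varepsilon$.

(ii) Let \eqref{eq:qi} fail in $G$, and identify words with their values under
the refuting assignment. Adjoin a new identity $1$ and put
$W=(G\setminus\{0\})\cup\{1\}$. For $s\in\Sigma$ and $x,y\in W$, let $xR_sy$ iff
$y=xs$. Then $xR_uy$ iff $y=xu$, for every $u\in\Sigma^+$. Each $R_s$ is a
partial function. It is injective by (C1), together with (C2) when one of the two
arguments is $1$. By (C2), the union of the $R_s$ has no cycles.

For a rule $r=(u,v)$ we have $R_u=R_v$. Let $R_{z_r}$ be the converse of this
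relation. Then $R_{vz_r}$ and $R_{z_ru}$ are contained in the identity, and every
point with an $R_u$-successor has an $R_{vz_r}$-successor. So $\ok$ holds
everywhere under every valuation. Finally, choose $g\in\{w,w'\}$ with $g\ne0$,
and put $R_e=\{(g,g)\}$.

Suppose that some valuation makes $\psi$ true everywhere. By induction along the
finite acyclic relation $\bigcup_{s\in\Sigma}R_s$, the first conjunct forces $q$
to hold everywhere. But exactly one of $\D_w\varepsilon$ and
$\D_{w'}\varepsilon$ holds at $1$, contrary to the second conjunct.
\end{proof}

It remains to pass to two operators. Number the letters $1,\dots,l$, and obtain
$\psi'$ from $\psi$ by replacing the $k$th diamond with $\D_a^k\D_b\D_a^k$. Given
a frame $(W,R_1,\dots,R_l)$ as in Lemma~\ref{lem:reduction}(ii), define a test
frame on $W\times\{-l,\dots,l\}$ by
\[
(x,k)\,R_a\,(x,k+1)\quad(-l\le k<l),\qquad
(x,k)\,R_b\,(y,-k)\quad(1\le k\le l,\ xR_ky).
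\]
The points $(x,0)$ form a generated subframe of its derived frame, isomorphic to
the given frame. By Lemmas~\ref{lem:translate} and~\ref{lem:reduction}, the
computable map from \eqref{eq:qi} to $\psi'$ sends the first set of
Fact~\ref{fact:GL} to formulas unifiable in $\ml{K}$, and the second to formulas
blocked by test frames. This proves Theorem~\ref{thm:core}.\qed

\medskip

Only five variables were used, and no more will be needed below.

\section{Unification in logics with one modal operator}\label{sec:one}

Say that a class $\mathcal C$ \emph{interprets the test frames} if there are two
fixed derived diamonds $\D'_a$ and $\D'_b$ such that every test frame is
isomorphic to a generated subframe of the frame derived from some model based on
a frame in $\mathcal C$. Theorem~\ref{thm:core} and Lemma~\ref{lem:translate}
give the following criterion.

\begin{lemma}\label{lem:interpret}
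A class that interprets the test frames is hard. If the derived diamonds contain
no parameters, it is hard without parameters.
\end{lemma}

\begin{theorem}\label{thm:uni}
{\rm(i)} The class of finite unimodal frames in which every point has at most two
successors is hard without parameters. {\rm(ii)} The class of finite reflexive
and symmetric frames of diameter at most two is hard.
\end{theorem}

\begin{proof}
Let $(W,R_a,R_b)$ be a test frame.

(i) Let each $x\in W$ see a new point $x_a$, which sees $R_a(x)$ if this is
defined. If $R_b(x)$ is defined, let $x$ also see a new point $x_b$, which sees
$R_b(x)$ and a new point without successors. Every point of $W$ satisfies
$\D\top$. So $x_b$ satisfies $\D\Box\bot$ and $x_a$ does not, and we can take
\[
\D'_a\chi=\D(\neg\D\Box\bot\wedge\D\chi),\qquad
\D'_b\chi=\D\bigl(\D\Box\bot\wedge\D(\D\top\wedge\chi)\bigr).
\]

(ii) Replace each edge $xR_\kappa y$, for $\kappa\in\{a,b\}$, by an undirected
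path $x,u,u',y$ through two new points. Let the parameter $c_\kappa$ hold
exactly at these points $u$, the parameter $c'_\kappa$ exactly at the points
$u'$, and the parameter $c$ exactly on $W$. Add one point adjacent to all the
others, and add all loops. Take
$\D'_\kappa\chi=\D(c_\kappa\wedge\D(c'_\kappa\wedge\D(c\wedge\chi)))$.
\end{proof}

Part (i) extends the undecidability of elementary unification from $\ml{K}$
\cite{Paw} to all logics between $\ml{K}$ and $\ml{Alt}_2$. Part (ii) settles
unification with parameters for the \emph{modal cube}, the fifteen logics
axiomatised by subsets of $\ml{D},\ml{T},\ml{B},\ml{4},\ml{5}$. It is undecidable
exactly for the six logics contained in $\ml{KTB}$. For $\ml{K4}$, $\ml{KD4}$ and
$\ml{S4}$ it is decidable \cite{Rybakov,Jerabek}. The remaining six logics extend
$\ml{K5}$ and are decidable and locally tabular, so only finitely many
substitutions need be tried.

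\section{Unification in fusions}\label{sec:fusion}

\begin{definition}
A list $L_1,\dots,L_n$ of unimodal logics, $n\ge2$, is \emph{ample} if each $L_k$
has a rooted frame with at least two points and, when $n=2$, one of them has a
rooted frame with at least three points. It is \emph{finitely ample} if these
frames can be chosen finite.
\end{definition}

A Kripke complete logic without a rooted frame of at least two points is
degenerate. One without a rooted frame of at least three points is determined by
some of the nine rooted frames with at most two points. So all but finitely many
lists of two or more non-degenerate Kripke complete logics are ample. A bound on
the size of rooted frames is expressed by a modal formula. Hence an ample list of
logics with the finite model property is finitely ample.

\begin{theorem}\label{thm:fusion}
If $L_1,\dots,L_n$ is ample, then the class of frames for
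$L=L_1\otimes\dots\otimes L_n$ is hard. So unification and admissibility with
parameters are undecidable in $L$ and in every logic contained in $L$.
\end{theorem}

The proof assembles test frames from copies of a few frames for the components.
We use the following standard fact.

\begin{fact}[\cite{Makinson,CZ}]\label{fact:Mak}
Every consistent unimodal logic has a one-point frame. If the logic does not
contain $\D\top$, then the irreflexive point is a frame for it.
\end{fact}

First divide the operators into two \emph{directions}. If $n=2$, direction~$1$ is
a component having a rooted frame with at least three points, and direction~$2$
is the other component. If $n\ge3$, direction~$2$ is any one component, and
direction~$1$ is the fusion of the rest. An \emph{$i$-frame} is a frame for the
logic of direction $i$, and an \emph{$i$-edge} is an edge of any of its
relations. Each direction has a one-point frame. There is a rooted $1$-frame
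$\mathfrak G$ with at least three points also when $n\ge3$: identify the roots of
two frames, each with at least two points, for two of the components, and
complete the relations by one-point frames.

We fix the following \emph{blocks}. Each has distinct designated points, its
\emph{entries} and \emph{exits}, and every exit is reachable from every entry.
\begin{itemize}
\item The \emph{$i$-wire}, for $i=1,2$, is a rooted $i$-frame with its root as
entry and another point as exit.
\item The \emph{fork} is $\mathfrak G$, with its root as entry and two other
points as exits.
\item The \emph{join} is a $1$-frame with two entries and one exit. If every
point of $\mathfrak G$ can reach the root, take $\mathfrak G$ with any three
points. Otherwise let $y$ be a point that cannot, and glue two copies of
$\mathfrak G$ along the subframe generated by $y$. The result is a p-morphic
image of their disjoint union, and so is a $1$-frame. Its entries are the two
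roots, and its exit is $y$.
\end{itemize}

A \emph{network} is built from disjoint copies of these blocks. We identify some
exits with entries of blocks of the other direction, using each point at most
once, and call the resulting points \emph{ports}. Every point that now lies in no
block of direction $i$ is given a one-point $i$-frame, called a \emph{trivial}
block. Thus each point lies in exactly one block of each direction. In
direction~$i$, a network is a disjoint union of $i$-frames. So every network is a
frame for $L$.

Choose $m$ such that, in each block, every exit can be reached from every entry
by at most $m$ edges. Let $\dia{i}\chi$ say that $\chi$ holds at some point
reachable by at most $m$ $i$-edges, possibly none. Put
\[
\St\chi=\dia1\dia2\chi,
\]
and call a move along this derived diamond a \emph{step}. Two non-trivial
$1$-blocks are \emph{adjacent} if a $2$-wire connects them. A step crosses at
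most one $2$-wire, and does so at its end. This gives:
\begin{itemize}
\item[$(*)$] Suppose that a point $y$ of a non-trivial $1$-block $B'$ is reached
in $k\ge1$ steps from a point of a non-trivial $1$-block $B$. Then $B'$ is at
distance at most $k$ from $B$ in the adjacency graph. If the distance is $k$,
then $y$ is a port through which a shortest path from $B$ enters $B'$.
\end{itemize}

Given a test frame $\mathfrak F=(W,R_a,R_b)$, we build a network
$N(\mathfrak F)$. An arrow below denotes a $2$-wire from an exit of one block to
an entry of the next. For each $x\in W$, take a join $J_x$ and forks $D_x$, $F_x$
with
\[
J_x\longrightarrow D_x\longrightarrow F_x .
\]
Label the two entries of $J_x$, and the two exits of $F_x$, by $a$ and $b$.
Whenever $xR_\kappa y$, take forks $E^\kappa_x$ and $C^\kappa_x$ with
\[
F_x\longrightarrow E^\kappa_x\longrightarrow C^\kappa_x\longrightarrow J_y,
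\]
using the exit $\kappa$ of $F_x$ and the entry $\kappa$ of $J_y$. No point is
used twice, because $R_\kappa$ is an injective partial function. The forks $F_x$
have as many unused exits as the joins have unused entries. Connect these in
pairs by $2$-wires.

Give $E^\kappa_x$ the \emph{colour} $\kappa$, give $C^\kappa_x$ the colour $c$,
and give $D_x$ the colour $d$. Every coloured fork has one \emph{spare} exit. In
the next section we attach to it a \emph{pendant}, that is, a tree-shaped network
meeting the rest only at this exit. The pendant has the colour of its fork.

\begin{lemma}\label{lem:network}
Consider a model based on $N(\mathfrak F)$, with or without pendants. Suppose
that for each colour $\kappa\in\{a,b,c,d\}$ there is a variable-free formula
$\gamma_\kappa$ such that
\begin{itemize}
\item[$(\dagger)$] $\gamma_\kappa$ holds at the entry of every fork of colour
$\kappa$, and holds only at points of forks and pendants of colour $\kappa$.
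\end{itemize}
For $\kappa\in\{a,b\}$, put
\[
\D'_\kappa\chi=\St^2\bigl(\gamma_\kappa\wedge\St(\gamma_c\wedge
\St^2(\gamma_d\wedge\chi))\bigr).
\]
Then the entries of the forks $D_x$ form a generated subframe of the derived
frame, isomorphic to $\mathfrak F$.
\end{lemma}

\begin{proof}
A pendant can be reached from outside only through the spare exit of its fork.
Let $\kappa\in\{a,b\}$. The only fork of colour $\kappa$ within distance two of
$D_x$ is $E^\kappa_x$, which exists iff $R_\kappa(x)$ is defined. Its distance is
exactly two, by way of $F_x$ only. So, by $(*)$ and $(\dagger)$, its entry is the
only point satisfying $\gamma_\kappa$ that is reached in two steps from the entry
of $D_x$. If $R_\kappa(x)$ is undefined, there is no such point.

Let $xR_\kappa y$. The only fork of colour $c$ within distance one of
$E^\kappa_x$ is $C^\kappa_x$. The only fork of colour $d$ within distance two of
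$C^\kappa_x$ is $D_y$, at distance exactly two, by way of $J_y$ only. In both
cases $(*)$ shows that we arrive at the entry. So $\D'_\kappa$ leads from the
entry of $D_x$ to the entry of $D_y$ and nowhere else.
\end{proof}

To prove Theorem~\ref{thm:fusion}, attach no pendants and let the
$\gamma_\kappa$ be four parameters, each true exactly at the entries of the forks
of its colour. Lemmas~\ref{lem:network} and~\ref{lem:interpret} then apply.\qed

\section{Elementary unification in fusions}\label{sec:elem}

\begin{theorem}\label{thm:elem}
Let $L_1,\dots,L_n$ be finitely ample, and let $L$ be their fusion. If every
$L_k$ contains $\D\top$, then elementary unification in $L$ is decidable.
Otherwise the class of finite frames for $L$ is hard without parameters. In that
case, unification and admissibility without parameters are undecidable in $L$ and
in every logic contained in $L$.
\end{theorem}

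The first claim is the well-known observation recalled in \cite{WZ}. Every
formula without atoms is then effectively equivalent to $\top$ or $\bot$, so it
is enough to try these two values for each variable.

For the second claim we must satisfy $(\dagger)$ without parameters. Let $j$ be a
direction consisting of one component that does not contain $\D\top$; if
$n\ge3$, choose this component as direction~$2$. Let $i$ be the other direction.
A \emph{dead end} is a point without $j$-successors. Choose all blocks finite,
and choose $m$ larger than their sizes. Then $\dia1$ and $\dia2$ express
reachability within a block. We distinguish three cases.

\smallskip
\emph{Case} 1: some finite $j$-frame has an edge into a dead end. Let the
$j$-wire be the subframe generated by the source of this edge, with the dead end
as its exit.

\smallskip
\emph{Case} 2: Case~1 fails, but in some direction there is a finite rooted frame
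with a point that cannot reach the root. Take this frame as the wire of that
direction, with such a point as its exit.

\smallskip
\emph{Case} 3: neither of these holds. Then every block is strongly connected.

\smallskip
In Cases~1 and~2, the wires of one direction are \emph{one-way}: they cannot be
crossed from exit to entry. In Cases~2 and~3, no non-trivial $j$-block contains a
dead end, since entries have successors and all other points have predecessors.
The reflexive point is then a p-morphic image of the $j$-wire, and we use it for
the trivial $j$-blocks unless stated otherwise.

A \emph{line} is a sequence of wires of alternating directions, beginning with a
$2$-wire, in which each exit is the next entry. A \emph{closed line} has at least
six wires and ends as follows. In Case~1, its last wire is a $j$-wire. In Cases~2
and~3, its last wire is an $i$-wire, and the trivial $j$-block of the last exit
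is the irreflexive point, as Fact~\ref{fact:Mak} permits. The \emph{tip} of a
closed line consists of its last three wires.

The pendant of colour $\kappa$ consists of a line of $5001$ wires, the
\emph{stem}, followed by an uncoloured fork whose exits carry two more lines.
\begin{itemize}
\item The \emph{short arm} is a closed line of $s$ wires, where $s$ is $6$ or $7$
as parity requires.
\item The \emph{long arm} has $\ell_\kappa$ wires. It is closed in Cases~1
and~2, but not in Case~3.
\end{itemize}
We take $\ell_a,\ell_b,\ell_c,\ell_d$ to be $1000,2000,3000,4000$, each increased
by one if parity requires. Attach a pendant of the appropriate colour to every
spare exit of $N(\mathfrak F)$. The result is a finite frame for $L$. All
formulas in the rest of this section contain no atoms and are independent of
$\mathfrak F$.

\begin{lemma}\label{lem:tips}
There is a formula $\beta$ that holds only at points of tips, and that holds in
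each tip at the entry or exit of one of its wires.
\end{lemma}

\begin{proof}
In Cases~2 and~3 take $\beta=\Box_j\bot$. In Case~1, call a $j$-edge into a dead
end a \emph{drop}, and put
\[
\drop\chi=\D_j(\Box_j\bot\wedge\chi),\qquad
\beta=\drop\dia{i}\drop\top\ \wedge\ \neg\drop\St^9\drop\St^9\drop\top .
\]
The wires of a tip have directions $j,i,j$, so the first conjunct holds at its
first entry $x$. The preceding $j$-wire ends in a dead end, and so every path
from $x$ stays in the last four wires of the line. After a drop in a $j$-wire, a
path can return to this wire only at the dead end where it left it. Hence a path
from $x$ has at most two drops, and $x\models\beta$.

Conversely, let $x\models\drop\dia{i}\drop\top$, and let $y$ be the end of the
first drop. Since $y$ has no drop of its own, its $i$-block is non-trivial. So
$y$ is a port. It is an exit of its $j$-block, because entries have successors.
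If $y$ is the exit of the first wire of a tip, then $x$ lies in that tip.
Otherwise, by following the blocks forwards from $y$, we reach the entry of a
$j$-wire within nine steps, and from its exit the entry of another one within
nine steps. Inside a pendant this holds because each arm has at least three
$j$-wires. Outside the pendants it holds because every exit leads to a stem
within five steps. Hence $x\models\drop\St^9\drop\St^9\drop\top$, and
$x\not\models\beta$.
\end{proof}

\begin{lemma}\label{lem:colours}
For each colour $\kappa$ there is a formula $\beta_\kappa$ that holds only in
pendants of colour $\kappa$. It holds at the same points in all these pendants,
and one of these points is reachable from the start of the stem.
\end{lemma}

\begin{proof}
\emph{Cases} 1 \emph{and} 2. Let $\rho(x)$ be the least $k$ with
$x\models\St^k\beta$, or $\infty$ if there is none. For $k\ge1$, the formula
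$\St^k\beta\wedge\neg\St^{k-1}\beta$ expresses $\rho=k$. Let $\delta(x,y)$ be the
least number of blocks in a chain connecting $x$ with $y$, regardless of the
orientation of edges. If $y$ is reached from $x$ in $k$ steps, then
$\delta(x,y)\le2k$. Conversely, let $x$ and $y$ lie in one pendant, and let $y$
be reachable from $x$. As the pendant is tree-shaped, $y$ is then reached in at
most $\delta(x,y)/2+1$ steps.

Let $x_0$ be the exit of the third wire of a long arm of colour $\kappa$. One of
the first two wires is one-way, so no path from $x_0$ leaves the arm. Hence
$n_\kappa=\rho(x_0)$ depends only on $\kappa$, and
$|n_\kappa-\ell_\kappa/2|\le20$ by Lemma~\ref{lem:tips}. Put
\[
\beta_\kappa=\St^5\beta\ \wedge\ \St^2(\rho=n_\kappa).
\]
This holds at the end of the stem of each pendant of colour $\kappa$.

Suppose that $x\models\beta_\kappa$. Then there are $t$ and $y$ with
$t\models\beta$, $\rho(y)=n_\kappa$, $\delta(x,t)\le10$ and $\delta(x,y)\le4$.
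The point $t$ lies in a tip of a pendant, say of colour $\lambda$. The points $x$
and $y$ lie in the same pendant, and the one-way wires of its stem prevent any
path from them from leaving it. So $\rho(y)$ is attained at a point $t'$ in one
of its two tips. If $t$ and $t'$ lie in the same tip, then $\delta(y,t')\le17$
and $\rho(y)\le20$, which is impossible. Otherwise
$|\delta(y,t')-\ell_\lambda|\le22$, and so $|n_\kappa-\ell_\lambda/2|\le20$. By
the choice of the lengths, $\lambda=\kappa$. Since no path from $x$ leaves the
pendant, $\beta_\kappa$ also holds at the copy of $x$ in every other pendant of
this colour.

\smallskip
\emph{Case} 3. Consider the graph whose vertices are all blocks, including the
trivial ones, two blocks being neighbours if they share a point. The
\emph{height} of a block is its distance from the nearest irreflexive trivial
$j$-block. A path in this graph is \emph{ascending} if the height increases along
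each edge. Call a block a \emph{peak} if it starts an ascending path of length
one, but none of length two.

All blocks are strongly connected, so $\dia1$ and $\dia2$ range over all points
of the two blocks of the current point. Starting from $\Box_j\bot$, we can
therefore express, by induction on $k$, that a given one of these two blocks has
height $k$. We can then also express that it is a peak of height $k$. Let
$\beta_\kappa$ say that one of the two blocks is a peak of height
$n_\kappa=\ell_\kappa+s+1$.

The last wire of a long arm of colour $\kappa$ has height $n_\kappa$. It has a
higher neighbour, namely the trivial block of its exit, and all its higher
neighbours are trivial blocks. So it is a peak. No other block of height
$n_\kappa$ is a peak. Indeed, a trivial block of this height has only one
neighbour, which is lower. Any other non-trivial block of this height is an inner
wire of a long arm, or a wire of a stem far from both its ends. It has a higher
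neighbouring wire, which in turn has a higher neighbour. Thus $\beta_\kappa$
holds exactly on the last wires of the long arms of colour $\kappa$.
\end{proof}

Let $k_\kappa$ be the least number of steps from the entry of a fork of colour
$\kappa$ to a point of its own pendant that satisfies $\beta_\kappa$. By
Lemma~\ref{lem:colours}, this number exists and is the same for all such forks.
Put $\gamma_\kappa=\St^{k_\kappa}\beta_\kappa$. This formula holds at their
entries.

Now consider a point outside the forks and pendants of colour $\kappa$. To reach
$\beta_\kappa$ from it, we must first enter a fork of colour $\kappa$ along a
$2$-wire, which completes a step. We must then pass through the spare exit of
this fork, which takes at least $k_\kappa$ further steps to reach $\beta_\kappa$.
So $\gamma_\kappa$ fails at that point, and $(\dagger)$ holds.
Lemmas~\ref{lem:network} and~\ref{lem:interpret} now give
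Theorem~\ref{thm:elem}.\qed

\section{Unification modulo equational theories}

A modal logic corresponds to an equational theory of Boolean algebras with
operators, and parameters correspond to free constants \cite{BG}. A fusion
corresponds to a union of such theories that share only the Boolean operations.
Theorem~\ref{thm:fusion} shows that such a union can have undecidable unification
even when each of its two parts is the theory of a finite algebra.

\begin{theorem}
Unification with constants is undecidable modulo the theory of Boolean algebras,
or Boolean rings, with two endomorphisms $f$ and $g$. It remains so if the
equations $f(f(f(x)))=x$ and $g(g(x))=x$ are added.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:fusion} to the logics of the directed cycles with three
and two points. Both theories correspond to logics contained in their fusion.
\end{proof}

The case of one endomorphism is the decidable one treated in \cite{vG}.

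Our results also apply to theories in which a Boolean algebra with an operator is
merely definable. Unification with parameters is decidable in intuitionistic
logic \cite{Rybakov}. Adding co-implication changes this.

\begin{theorem}
Unification with constants modulo bi-Heyting algebras, that is, unification with
parameters in bi-intuitionistic logic, is undecidable.
\end{theorem}

\begin{proof}
Write ${\sim}x$ for the least $y$ with $x\vee y=1$. The elements $x=\neg\neg x$
of a bi-Heyting algebra form a Boolean algebra. The operation
$\D x=\neg\neg{\sim}\neg x$ preserves its finite joins, because ${\sim}1=0$ and
${\sim}(x\wedge y)={\sim}x\vee{\sim}y$. Translate a unimodal formula $\varphi$,
written with $\wedge$, $\neg$ and $\D$, into a term $\varphi^\circ$ by reading
$\D$ in this way and prefixing all atoms with $\neg\neg$. The translation of a
unifier of $\varphi$ in $\ml{K}$ solves $\varphi^\circ=1$.

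Suppose that a finite reflexive and symmetric model blocks $\varphi$. Form a
poset whose maximal elements are its points, with one more element below the two
ends of each edge that is not a loop. The upsets $x=\neg\neg x$ of this poset
correspond to the sets of maximal elements, and the operation above corresponds
to the diamond of the model. So, with the constants interpreted as in the model,
$\varphi^\circ=1$ has no solution in the algebra of upsets, and hence no unifier.
It remains to apply Theorem~\ref{thm:uni}(ii).
\end{proof}

\section{Applications to description logics}

The description logic $\mathcal{ALC}$ is multimodal $\ml{K}$ in another notation.
\emph{Concept unification} asks whether two concepts can be made equivalent by
substituting concepts for concept names \cite{BN}. By Remark~\ref{rem:hard}, our
results do not depend on which further constructors a unifier may use.

\begin{theorem}
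Let $\mathcal L$ be an extension of $\mathcal{ALC}$ by any of inverse roles,
number restrictions, nominals, the universal role, regular role expressions and
fixed points. Over finite as well as arbitrary interpretations, concept
unification in $\mathcal L$ is undecidable in each of the following cases:
\begin{itemize}
\item[\rm(i)] there is a role name not constrained by role axioms;
\item[\rm(ii)] there are two role names, and the only role axioms declare them
transitive, or transitive and symmetric;
\item[\rm(iii)] there are two role names, and the only role axioms declare them
functional, or functional and inverse functional.
\end{itemize}
\end{theorem}

\begin{proof}
Unify a concept with $\top$ and use Remark~\ref{rem:hard}. The required classes
of finite frames are hard without parameters: in (i) by Theorem~\ref{thm:uni}(i),
in (ii) by Theorem~\ref{thm:elem} for $\ml{KB4}\otimes\ml{KB4}$, and in (iii) by
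Theorem~\ref{thm:core}.
\end{proof}

The argument for (i) covers $\mathcal{ALCQI}$ and $\mathcal{SHI}$, which were
left open in \cite{WZ}. Over arbitrary interpretations, (i) can also be read off
from the proof in \cite{Paw}. If some concept names are treated as parameters,
Theorem~\ref{thm:fusion} gives undecidability even when both roles are
equivalence relations.

\section{Conclusion}

We have shown that two independent modal operators, with only enough room in
their frames for paths to branch, make unification with parameters undecidable.
Without parameters, and given suitable finite frames, decidability survives only
when all components are serial, and the problem is then trivial.

We have not settled the finitely many fusions of two logics whose rooted frames
have at most two points. Their rooted frames are paths and cycles, and we expect
unification to be decidable for them, as it is for one function. Nor do we know
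whether Theorem~\ref{thm:fusion} extends to Kripke incomplete logics that lack
the required frames, or whether Theorem~\ref{thm:elem} holds for all ample lists.

\end{document}
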